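\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\CG}{\mathcal G}
\newcommand{\CL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\title[Counting outliers of perturbed iid matrices]{Counting the outliers of iid matrices with large finite rank perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A large non-normal perturbation of bounded rank, such as the one in the Rajan--Abbott neural network, surrounds the spectrum of an iid matrix with a cloud of outliers that accumulates at the unit circle. We prove a law of large numbers for the size of this cloud, at the edge scale and at mesoscopic scales. It holds for real and complex iid matrices and for every perturbation $A$ of bounded rank and polynomially bounded norm, with no condition on its eigenvectors or Jordan type. The count is an explicit functional of the smallest singular values of $z-A$ on the unit circle. In particular, the $n\times n$ Rajan--Abbott matrix has $(\frac{\pi+2}{\sqrt{8\pi}}+o(1))\sqrt n$ eigenvalues outside the unit disk.
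\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
By interlacing, a Hermitian perturbation of rank $r$ pushes at most $r$ eigenvalues past a spectral edge of a Hermitian matrix. No such bound holds in the non-Hermitian setting. Rajan and Abbott \cite{RA} saw in simulations that the rank one term which separates excitatory from inhibitory neurons in a random network scatters eigenvalues well outside the support of the circular law. In this paper we determine how many eigenvalues are displaced. We first recall what is known.

\begin{defn}
An \emph{iid matrix} is a matrix $X=n^{-1/2}(x_{ij})_{i,j\le n}$ whose entries $x_{ij}$ are independent copies of an \emph{atom variable} $x$ with $\E x=0$, $\E|x|^2=1$ and all moments finite. We assume either that $x$ is real (the \emph{real case}) or that $\E x^2=0$ (the \emph{complex case}).
\end{defn}

If $A$ has bounded rank and bounded norm, the eigenvalues of $X+A$ at a fixed distance outside the unit disk are close to those of $A$ \cite{Tao}. The Rajan--Abbott perturbation is much larger. In the form studied in \cite{Tao}, it is
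\begin{equation}\label{RAdef}
A=\mu\sqrt n\,\phi\psi^*,\qquad \phi=n^{-1/2}(1,\dots,1)^T,
\end{equation}
where $\mu>0$ is fixed and $\psi$ is independent of $X$. The entries of $\sqrt n\,\psi$ are iid, equal to $\sqrt{(1-p)/p}$ with probability $p\in(0,1)$ and to $-\sqrt{p/(1-p)}$ otherwise.

\begin{thm}[Tao \cite{Tao}]\label{taothm}
Let $x$ be real, and either Gaussian or bounded, and let $A$ be given by \eqref{RAdef}. Outside the closed unit disk, the correlation functions of the eigenvalues of $X+A$ converge vaguely to those of the zeros of $1-\mu\sum_{j\ge1}g_jz^{-j}$, where the $g_j$ are independent standard real Gaussians.
\end{thm}

These zeros accumulate at the unit circle. Most outliers therefore lie at distance $o(1)$ from the disk, where Theorem~\ref{taothm} gives no information. Ahmadian, Fumarola and Miller \cite{AFM} traced the outliers to the small singular values of $z-A$. Their non-crossing approximation gives the value $\sqrt n$ for the number of eigenvalues outside the disk in the balanced network, but they caution that it is not controlled at this order. To our knowledge, the asymptotic number of outliers has remained open. We show that the predicted order is correct and the constant is not, and we solve the problem for general perturbations of bounded rank.

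\subsection{Model and statement of results}
\begin{defn}
A \emph{perturbation} is a sequence of deterministic complex $n\times n$ matrices $A$ with rank at most $r$ and $\|A\|\le n^{C_0}$, where $r$ and $C_0$ are fixed. We write
\[s(\theta)=(s_1(\theta),\dots,s_r(\theta))\]
for the $r$ smallest singular values of $e^{i\theta}-A$, in increasing order.
\end{defn}

We count eigenvalues at a scale $\delta=\delta_n$, with a fixed parameter $t$, in one of two regimes.
\begin{enumerate}[label=(\alph*)]
\item The \emph{edge regime}: $\delta=n^{-1/2}$ and $t\in\R$.
\item The \emph{mesoscopic regime}: $\delta\sqrt n\to\infty$, $\delta\log^Cn\to0$ for every $C$, and $t>0$.
\end{enumerate}
In both we set $\Psi:=(n\delta)^{-1/2}$ and
\[N_A(t):=\#\{\text{eigenvalues $\lambda$ of $X+A$ with }|\lambda|^2>e^{t\delta}\},\]
counted with multiplicity. Let $\varphi$ be the standard normal density and $Q(t):=\int_t^\infty\varphi$. Put $\nu(t):=\varphi(t)-tQ(t)$ in the edge regime and $\nu(t):=0$ in the mesoscopic regime. Finally, $\Delta$ denotes the Vandermonde determinant.

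\begin{defn}\label{limdef}
Fix $q\ge1$. In the mesoscopic regime let $\Omega_t:=tI_q$. In the edge regime let $\Omega_t:=U\diag(\omega)U^*$, where $U$ is Haar unitary and, independently, $(\omega,y)\in(0,\infty)^{2q}$ has density proportional to
\begin{equation}\label{density}
\Delta(\omega)^2\Delta(y)^2\prod_{i,j=1}^q(\omega_i+y_j)\prod_{i=1}^q\varphi(\omega_i-t)\varphi(y_i+t).
\end{equation}
Let $M_t=M_t^{(q)}:=G\Omega_t^{-1/2}$, where $G$ is an independent $q\times q$ matrix of iid standard complex Gaussians. For $b\in[0,\infty)^q$, define
\[\Phi_t(b):=\E\log|\det(\diag(b)-M_t)|^2,\qquad \kappa_t(b):=-\partial_t\Phi_t(b).\]
\end{defn}

The following is our main result.

\begin{thm}\label{main}
Let $X$ be an iid matrix and $A$ a perturbation. In either regime,
\begin{equation}\label{maineq}
\delta N_A(t)-\nu(t)-\frac1{2\pi}\int_0^{2\pi}\kappa_t\big(s(\theta)/\Psi\big)\,d\theta\longrightarrow0
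\end{equation}
in probability. When $r=1$,
\begin{equation}\label{rankone}
\kappa_t(b)=\begin{cases}
Q(t)\int_0^\infty e^{(t-b^2)\omega-\omega^2/2}\,d\omega&\text{in the edge regime},\\
t^{-1}e^{-tb^2}&\text{in the mesoscopic regime}.
\end{cases}
\end{equation}
\end{thm}

\begin{cor}\label{RAcor}
Let $A$ be given by \eqref{RAdef}, or let $A=auv^*$ be a perturbation with $a>0$, $\|u\|=\|v\|=1$ and $a^{-1}+|v^*u|=o(\Psi)$. Then, in probability, $\delta N_A(t)\to1/t$ in the mesoscopic regime, and
\[\frac{N_A(t)}{\sqrt n}\longrightarrow\varphi(t)-tQ(t)+\frac{Q(t)Q(-t)}{\varphi(t)}\]
in the edge regime. At $t=0$, where $N_A$ counts all eigenvalues outside the unit disk, this limit is
\[\frac{\pi+2}{\sqrt{8\pi}}=1.0255\ldots.\]
\end{cor}

\begin{rem}
As in \cite{Tao}, the two populations of neurons have equal variances here. We do not treat unequal variances, and we have not tried to optimize the moment hypothesis.
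\end{rem}

\subsection{Discussion and related works}
We will see in Lemma~\ref{philem} that $\kappa_t$ extends continuously to $[0,\infty]^r$, that infinite coordinates may be deleted, and that $\kappa_t(\infty,\dots,\infty)=0$. This gives the following examples, all in the edge regime with $t=0$.
\begin{enumerate}[label=(\roman*)]
\item If $A$ is normal or has bounded norm, then $n^{1/4}s_1(\theta)\to\infty$ in measure. The number of eigenvalues outside the disk is asymptotic to $\sqrt{n/(2\pi)}$, as it is for $A=0$.
\item Let $A=\alpha n^{1/4}uv^*$ with $u,v$ orthonormal and $\alpha>0$. Then $n^{1/4}s_1(\theta)\to1/\alpha$, and
\[\frac{N_A(0)}{\sqrt n}\longrightarrow\frac1{\sqrt{2\pi}}+\frac12\int_0^\infty e^{-\omega/\alpha^2-\omega^2/2}\,d\omega.\]
As $\alpha$ increases, this passes from the constant in (i) to the one in Corollary~\ref{RAcor}. The transition thus occurs at norm $n^{1/4}$, far below the norm $n^{1/2}$ of \eqref{RAdef}.
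\item Let $A=aJ\oplus0$, where $J$ is the nilpotent Jordan block of size $r+1$ and $a^r=\alpha n^{1/4}$. Then $s_1(\theta)\sim a^{-r}$ and the other $s_i(\theta)$ equal $1$, so the limit is the one in (ii). A perturbation whose norm is an arbitrarily small power of $n$ can therefore create order $\sqrt n$ additional outliers.
\end{enumerate}

Outliers at a fixed distance from the disk are usually studied by reducing to a determinant of bounded size and inserting a limit law for bilinear forms in the resolvent; see \cite{Tao}, \cite{BC} and \cite{Raj}. We follow this scheme, but near the unit circle the Neumann series of the resolvent need not converge, and at the edge the limit is no longer Gaussian. The required limit law is Proposition~\ref{resolvent}. For one diagonal entry of the resolvent of a complex Ginibre matrix, the distribution was computed by Bousseyroux, Bouchaud and Potters \cite{BBP}. Liu and Zhang \cite{LZ} found the edge statistics of Ginibre matrices with a fixed finite rank perturbation, which by (i) does not change the count to leading order.

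For Gaussian matrices we use a block Hessenberg form and pass to a diffusion, in the spirit of the Hermitian works \cite{RRV} and \cite{BV}. The extension to other atom distributions adapts the comparison method of Cipolloni, Erd\H os and Schr\"oder \cite{CES}, who showed that two matching moments suffice at the non-Hermitian edge.

Section~\ref{secres} states Proposition~\ref{resolvent} and proves it for Gaussian matrices, and Section~\ref{seccomp} removes the Gaussian assumption. In Section~\ref{secthm} we deduce Theorem~\ref{main} from Jensen's formula. Appendix~\ref{appsde} solves the limiting diffusion, and Appendix~\ref{appzero} treats the case $A=0$.

\subsection{Notation}
Both $a\ll b$ and $a=O(b)$ mean $|a|\le Cb$ for large $n$. The positive constants $c$ and $C$ may depend on fixed parameters such as $q,t,C_0$ and the moments of $x$, and may change between lines. Overwhelming probability means probability $1-O(n^{-D})$ for every $D$. We write $\Rightarrow$ for convergence in law and $o_P(1)$ for a quantity tending to zero in probability. Unless stated otherwise,
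\[z=z_\theta:=e^{t\delta/2+i\theta},\qquad R(z):=(z-X)^{-1},\]
and $\av{\cdot}$ is the average over $\theta\in[0,2\pi]$. In both regimes $n^{-1/2}\le\delta$ and $n^{-1/2}\le\Psi\le n^{-1/4}$ for large $n$.

\section{A limit theorem for the resolvent}\label{secres}
Fix $q$ and let $E$ be a deterministic real $n\times q$ matrix with $E^*E=1$. Define the $q\times q$ matrix $\Sigma(z)$ by
\[E^*R(z)E=(z-\Sigma(z))^{-1}.\]
If it is undefined, we put $\|\Sigma(z)\|=\infty$. We also set $\Theta(z):=\Psi^{-1}z^2(E^*R(z)E-z^{-1})$. Expanding the inverse shows that
\begin{equation}\label{thetasigma}
\|\Theta-\Sigma/\Psi\|\ll n^{-1/8}\quad\text{whenever}\quad\min(\|\Theta\|,\|\Sigma/\Psi\|)\ll n^{1/16}.
\end{equation}
For a $q\times q$ matrix $B$ with singular values $b_1,\dots,b_q$, let
\[p_B(M):=\det(B-M)\prod_{i=1}^q(1+b_i)^{-1}.\]
When $B=\diag(b)$ we write $p_b$, and we have the expansion in principal minors
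\begin{equation}\label{minors}
p_b(M)=\sum_{J\subset\{1,\dots,q\}}(-1)^{|J|}\det M_J\prod_{i\in J}\frac1{1+b_i}\prod_{i\notin J}\frac{b_i}{1+b_i}.
\end{equation}
By the singular value decomposition, the $p_B$ have bounded coefficients, and $\E|p_B(G)|^2$ is bounded above and below for $G$ as in Definition~\ref{limdef}. Call a finite set $I$ of angles \emph{generic} if the $2|I|$ numbers $e^{\pm i\theta}$, $\theta\in I$, are distinct.

\begin{prop}\label{resolvent}
Let $X$ be an iid matrix. The following hold in either regime.
\begin{enumerate}[label=(\roman*)]
\item For a fixed generic set $I$, the matrices $(\Sigma(z_\theta)/\Psi)_{\theta\in I}$ converge in law to independent copies of $M_t$.
\item Uniformly in $\theta$, $B$ and $L\ge0$,
\[\P\big(\|\Sigma/\Psi\|>e^L\text{ or }\big|\log|p_B(\Sigma/\Psi)|\big|>L\big)\ll e^{-cL}+\delta^c.\]
For Gaussian $X$ the term $\delta^c$ may be omitted.
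\end{enumerate}
\end{prop}

\subsection{Proof of Proposition~\ref{resolvent} in the Gaussian case}
In this subsection Gaussian matrices have iid centered entries of variance $1/n$, real or complex according to the case. Step 1 expresses $\Sigma$ through a Markov chain indexed by the dimension. Steps 2 and 3 give estimates for the chain, and Step 4 identifies its limit.

\subsubsection{Step 1}
Let $X_k$ and $\Xi_k$ be independent Gaussian matrices of sizes $k\times k$ and $k\times q$, and put
\[Y_k(z):=(z-X_k)^{-1}\Xi_k,\qquad K_k(z):=(1+Y_k^*Y_k)^{-1}.\]
Let $P_k(z)$ be a $(k+q)\times q$ matrix whose columns are an orthonormal basis of the kernel of $[\Xi_k,\,X_k-z]$, and let $Z_k(z)$ be its top $q\times q$ block. Then $\binom{1}{Y_k}=P_kZ_k^{-1}$, and so $K_k=Z_kZ_k^*$.

An orthogonal or unitary change of basis depending only on $\Xi_k$ brings $\Xi_k$ to the form $\binom{T_k}{0}$, with $T_k:=(\Xi_k^*\Xi_k)^{1/2}$. In the new basis $X_k$ is Gaussian and independent of $T_k$. Call its first $q$ rows $H_k$, write the remaining rows as $[\Xi_{k-q},\,X_{k-q}]$, and repeat. Starting from $k=n$, this produces independent matrices $T_k,H_k$ for $k\equiv n\pmod q$, $k\ge q$, with $H_k$ Gaussian. The changes of basis do not depend on $z$, and they preserve spectra and inner products.

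The last $k-q$ equations defining the kernel are solved by $P_{k-q}$. Solving the first $q$, we may take
\begin{equation}\label{chain}
\begin{gathered}
G_k:=\sqrt n\,H_kP_{k-q},\qquad V_k:=T_k^{-1}\big(zZ_{k-q}-n^{-1/2}G_k\big),\\
D_k:=(1+V_k^*V_k)^{-1/2},\qquad P_k=\binom{V_k}{P_{k-q}}D_k,\qquad Z_k=V_kD_k.
\end{gathered}
\end{equation}
In the real case we choose the initial bases so that $P_k(\bar z)=\overline{P_k(z)}$. We regard $k$ as time and put $O_k(z,z'):=P_k(z)^*P_k(z')$. Given the past, the rows $g(\cdot)$ of $G_k(\cdot)$ are iid centered Gaussian processes with
\begin{equation}\label{cov}
\E g(z)^*g(z')=O_{k-q}(z,z'),\qquad
\E g(z)^Tg(z')=\begin{cases}O_{k-q}(\bar z,z')&\text{(real case)},\\0&\text{(complex case)}.\end{cases}
\end{equation}
For $k\ge n/2$, the matrix $\sqrt n(T_k^2-k/n)$ is centered, and both it and $T_k^{-1}$ have bounded moments of each fixed order. These are standard facts about Wishart matrices of fixed size.

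By invariance we may assume that $E$ consists of the first $q$ coordinate vectors. The Schur complement formula for $X=X_n$ then gives $\Sigma=H_n\binom1{Y_{n-q}}$, that is,
\begin{equation}\label{sigmachain}
\Sigma(z)/\Psi=G_n(z)\big(\delta^{-1/2}Z_{n-q}(z)\big)^{-1}.
\end{equation}

\subsubsection{Step 2}
We show that $K_k$ has order $\delta$ for $k$ near $n$.

\begin{lem}\label{apriori}
Let $\delta_k:=\delta+(n-k)/n$. Uniformly in $\theta$, $3n/4\le k\le n$ and $0<\gamma\le1$,
\begin{enumerate}[label=(\roman*)]
\item $\E\|K_k\|^2+\E\|V_k\|^4\ll\delta_k^2$;
\item $\P(\lambda_{\min}(K_k)\le\gamma\delta)\ll\sqrt\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $w_k:=(q^{-1}\E\Tr K_k^2)^{1/2}$ and $h(w):=w/(1+w)$. For $k\ge n/2$ we have $(\E\|T_k^{-1}\|^4)^{1/2}\le1+C\delta_k$. Terms odd in $G_k$ have mean zero, so \eqref{chain} gives
\begin{equation}\label{vbound}
\big(q^{-1}\E\Tr(V_kV_k^*)^2\big)^{1/2}\le(1+C\delta_k)(w_{k-q}+C/n).
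\end{equation}
Now $K_k=h(V_kV_k^*)$, and $w\mapsto h(\sqrt w)^2$ is concave. Hence each of the last $\lceil1/\delta\rceil$ steps up to $k$ satisfies
\[w_l\le\tilde h(w_{l-q}),\qquad\tilde h(w):=h\big((1+C\delta_k)(w+C/n)\big).\]
The map $\tilde h$ is increasing. Since $1/n\le\delta_k^2$, we have $1/\tilde h(w)\ge1/w+1/2$ for $w\ge C'\delta_k$, if $C'$ is large. Thus $w_k\le\max(C'\delta_k,2\delta)$. The same holds for $w_{k-q}$, and \eqref{vbound} then bounds $V_k$.

(ii) Considering the columns of $Y_k$ separately, we may take $q=1$. Then $K_0=1$ and $K_l=h(|V_l|^2)$. We use two elementary inequalities. If $g$ is any centered Gaussian vector in $\C=\R^2$ with $\E|g|^2=1/n$, then diagonalizing its covariance gives
\[\E e^{-|y-g|^2/v}\le\Big(\frac{v}{v+2/n}\Big)^{1/2}e^{-|y|^2/(v+2/n)}\qquad(y\in\C,\ v>0).\]
Also $e^{-h(w)/v}\le e^{-w/v}+2v$ for $w\ge0$. This follows from $w-h(w)\le2h(w)^2$ when $w\le1$, and from $h(w)\ge1/2$ otherwise.

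Condition on all the $T_l$. Put $a_l:=T_l^2/|z|^2$, and define
\[v_k:=\gamma\delta,\qquad v_{l-1}:=a_lv_l+\frac2{n|z|^2},\qquad u_l:=v_l^{-1/2}\,\E\big[e^{-K_l/v_l}\mid T\big].\]
The two inequalities give $u_l\le\sqrt{a_l}\,u_{l-1}+2\sqrt{v_l}$, and $u_0\le\sqrt{v_0}$. Therefore
\[u_k\le2\sum_{l=0}^k(a_k\cdots a_{l+1})^{1/2}v_l^{1/2}.\]
As $\E T_l^2=l/n$, a product of $j$ consecutive $a_l$ has expectation at most
\[\exp\big(-jt\delta-j(j-1)/(2n)\big)\ll e^{-cj\delta}\]
in both regimes. In particular $\E v_l\ll\gamma\delta+1/(n\delta)\ll\delta$. The Cauchy--Schwarz inequality gives $\E u_k\ll\delta^{-1/2}$, that is, $\E e^{-K_k/(\gamma\delta)}\ll\sqrt\gamma$.
\end{proof}

\subsubsection{Step 3}
The next lemma decorrelates the noise at different angles. In the real case it also shows that the noise is asymptotically circular.

\begin{lem}\label{overlap}
Fix $S>0$ and angles with $e^{i\theta}\ne e^{i\theta'}$. Then $\E\|O_k(z_\theta,z_{\theta'})\|\to0$, uniformly in $n-S/\delta\le k\le n$.
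\end{lem}

\begin{proof}
Primes refer to $z'=z_{\theta'}$. Let $a:=\bar zz'/(\bar zz'-1)$, which is bounded, and put $\tilde O_l:=O_l-aZ_l^*Z_l'$. By \eqref{chain},
\[\tilde O_l=D_l\Big(\tilde O_{l-q}+(1-a)\big(V_l^*V_l'-\bar zz'Z_{l-q}^*Z_{l-q}'\big)\Big)D_l'.\]
Iterate this over the last $\lceil S'/\delta\rceil$ steps up to $k$, with $S'$ fixed. On these steps $V_l-zZ_{l-q}$ is $O(n^{-1/2})$ in $L^2$, and $Z_{l-q}$ is $O(\delta^{1/2})$ in $L^2$. Each inhomogeneous term is therefore $O(\delta\Psi)$ in $L^1$, and their total contribution is $O(\Psi)$.

The initial value is bounded, and it is damped by the product of the norms $\|D_l\|=(1-\lambda_{\min}(K_l))^{1/2}$. By Lemma~\ref{apriori}(ii) and Markov's inequality, with probability $1-O(\sqrt\gamma)$ at least half of the steps have $\lambda_{\min}(K_l)\ge\gamma\delta$. Since $\E\|Z_k^*Z_k'\|\to0$, we obtain
\[\limsup_n\max_k\E\|O_k\|\ll\sqrt\gamma+e^{-\gamma S'/4}.\]
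Let $S'\to\infty$ and then $\gamma\to0$.
\end{proof}

\subsubsection{Step 4}
Let $W$ be a $q\times q$ matrix of independent standard complex Brownian motions, and consider
\begin{equation}\label{sde}
d\zeta=\tfrac12\big(\tau(s)\zeta-\zeta\zeta^*\zeta\big)\,ds+dW,\qquad\tau(s):=t-qs,\quad s\le0.
\end{equation}
The drift is locally Lipschitz and points inward at infinity, so solutions are unique and do not explode. By invariance under right multiplication by unitaries, the law of the process $\zeta\zeta^*$ depends only on its initial value. The next lemma, in which $\Omega_\tau$ is the edge law of Definition~\ref{limdef}, is proved in Appendix~\ref{appsde}.

\begin{lem}\label{entrance}
\begin{enumerate}[label=(\roman*)]
\item If $\zeta\zeta^*$ has the law of $\Omega_{\tau(s)}$ at one time $s$, then the same is true at all later times. This defines a process $(\Omega(s))_{s\le0}$.
\item Suppose that $\zeta_S$ solves \eqref{sde} on $[-S,0]$, and that $\zeta_S\zeta_S^*(-S)/\tau(-S)\to1$ in probability as $S\to\infty$. Then $\zeta_S\zeta_S^*\Rightarrow\Omega(\cdot)$, locally uniformly.
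\end{enumerate}
\end{lem}

\begin{lem}\label{limit}
In the mesoscopic regime, $K_n/\delta$ and $K_{n-q}/\delta$ tend to $tI_q$ in probability. In the edge regime, for generic $I$, the processes
\[s\mapsto\delta^{-1}K_{n-q\lfloor|s|/\delta\rfloor}(z_\theta),\qquad\theta\in I,\]
converge in law, locally uniformly, to independent copies of $\Omega(\cdot)$.
\end{lem}

\begin{proof}
Let $\beta:=1/(n\delta^2)$. Assign the value $\zeta_j:=\delta^{-1/2}e^{ij\theta}Z_{n-qj}$ to the time $s=-j\delta$. Fix $S$, take $j\le S/\delta$, and stop the chain when $\|\zeta_j\|$ exceeds a large constant. We have
\[T_{n-qj}^{-1}=1+\frac{qj}{2n}+(\text{a centered term of size }n^{-1/2})+O(1/n)\]
in every $L^p$, and $Z_k=V_k-\frac12V_kV_k^*V_k+O(\|V_k\|^5)$. Thus \eqref{chain} becomes
\[\zeta_j-\zeta_{j+1}=\frac\delta2\Big((t+q\beta j\delta)\zeta_{j+1}-\zeta_{j+1}\zeta_{j+1}^*\zeta_{j+1}\Big)-\sqrt{\beta\delta}\,e^{ij\theta}G_{n-qj}+\eps_j,\]
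where the conditional mean and second moment of $\eps_j$ are $o(\delta)$. The partial sums of the $\eps_j$ tend to zero uniformly in probability. The values at time $-S$ are tight by Lemma~\ref{apriori}, so we may pass to a subsequence along which they converge in law.

In the mesoscopic regime $\beta\to0$, and the noise vanishes. By Gronwall's inequality, after removing the stopping, $\zeta\zeta^*$ converges to a solution of $\Omega'=t\Omega-\Omega^2$. By Lemma~\ref{apriori}, its initial laws form a tight family in the open cone of positive definite matrices as $S$ varies. The flow attracts compact subsets of this cone to $tI_q$. Letting $S\to\infty$ proves the first claim.

In the edge regime $\beta=1$. By \eqref{cov}, Lemma~\ref{overlap} and the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, the partial sums of the noise for $\theta\in I$ converge to independent complex Brownian motions, independent of the initial values. Gronwall's inequality shows that the limiting chains solve \eqref{sde} on $[-S,0]$, independently given their initial values.

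It remains to check the hypothesis of Lemma~\ref{entrance}(ii). Let $k=n-q\lfloor S\sqrt n\rfloor$. The matrix $K_k(z)$ is unchanged if the entries are rescaled to have variance $1/k$ and $z$ is replaced by $z'=z\sqrt{n/k}$. Here $\log|z'|^2=(\tau(-S)+o(1))/\sqrt n$. If $S\to\infty$ slowly with $n$, this is the mesoscopic regime with $(k,\log|z'|^2,1)$ in place of $(n,\delta,t)$. The first claim and a diagonal argument give
\[\lim_{S\to\infty}\limsup_{n\to\infty}\P\big(\|\sqrt n\,K_k/\tau(-S)-1\|>\eps\big)=0\qquad(\eps>0).\]
Now apply Lemma~\ref{entrance}(ii), conditionally on the initial values.
\end{proof}

\subsubsection{Step 5}
Condition on the chain up to time $n-q$. By \eqref{sigmachain}, the rows of $\Sigma/\Psi$ are independent centered Gaussians with Hermitian covariance $\delta K_{n-q}^{-1}$. Their pseudo-covariances, and their covariances at different angles, tend to zero in probability by \eqref{cov} and Lemmas~\ref{apriori} and \ref{overlap}. Together with Lemma~\ref{limit}, this proves (i).

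For (ii), Lemma~\ref{apriori} gives $e^{-L/q}\le\delta K_{n-q}^{-1}\le e^{L/q}$ with probability $1-O(e^{-cL})$. The polynomial $p_B$ is affine in each row, so its second moment depends only on the Hermitian covariances of the rows and increases with them. On the above event, the conditional value of $\E|p_B(\Sigma/\Psi)|^2$ thus lies between $ce^{-L}$ and $Ce^L$. Markov's inequality gives the upper tails. The lower tail follows from the Carbery--Wright inequality \cite{CW}, which says that $\P(f\le\eps\E f)\ll\eps^{1/(2q)}$ for a nonzero nonnegative polynomial $f$ of degree at most $2q$ in Gaussian variables.\qed

\section{Proof of Proposition~\ref{resolvent} in general}\label{seccomp}
For $\eta>0$ let
\[\CG(z,\eta):=\begin{pmatrix}-i\eta&X-z\\(X-z)^*&-i\eta\end{pmatrix}^{-1},\qquad\eta_0:=\sqrt{\delta/n}=\frac1{n\Psi}.\]
We use the following case of the isotropic local law \cite[Theorem 5.2]{AEK}; see also \cite[Section 3.1]{CEX}. Fix a small $\xi>0$, let $\eta=n^\xi\eta_0$, and let $u,v\in\C^{2n}$ be deterministic unit vectors. Then, with overwhelming probability,
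\[\left|u^*\left(\CG-\begin{pmatrix}i\rho&-zw\\-\bar zw&i\rho\end{pmatrix}\right)v\right|\le n^\xi\left(\sqrt{\frac\rho{n\eta}}+\frac1{n\eta}\right).\]
Here $\rho>0$ and $w=\rho/(\rho+\eta)$ are deterministic scalars. They satisfy $\rho\ll\eta^{1/3}+(1-|z|^2)^{1/2}$ for $|z|\le1$ and $\rho\ll\eta/(|z|^2-1+\eta^{2/3})$ for $|z|>1$. The constants depend on the atom distribution only through bounds on its moments.

In our regimes $\rho\ll n^\xi\Psi$, so $u^*(\Im\CG)u\ll n^\xi\Psi$ at this value of $\eta$. We pass to smaller $\eta$ as in \cite{CES}. The function $\eta\,u^*(\Im\CG)u$ is increasing, and
\[|\partial_\eta u^*\CG v|\le\eta^{-1}\big(u^*(\Im\CG)u\cdot v^*(\Im\CG)v\big)^{1/2}.\]
Integrating and renaming $\xi$, we obtain, for $u=(u_1,u_2)$ and $v=(v_1,v_2)$,
\begin{equation}\label{local}
|u^*\CG(z,\eta)v|\le2|u_1^*v_2|+2|u_2^*v_1|+\frac{n^\xi}{n\eta}\qquad(n^{-1}\le\eta\le\eta_0)
\end{equation}
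with overwhelming probability. By a net argument this holds simultaneously for all $\theta$.

Fix $\eps:=1/1000$. For $\eta\in[n^{-\eps}\eta_0,\eta_0]$, consider observables of the two types
\[\text{(a)}\ \ \Psi^{-1}u^*\CG(z,\eta)v,\qquad\text{(b)}\ \ \int\log\det\big((X-z_\theta)^*(X-z_\theta)+\eta^2\big)\,\varpi(d\theta),\]
where $u,v$ are deterministic unit vectors and $\varpi$ is a deterministic probability measure.

\begin{lem}\label{compare}
Let $F$ be a smooth function of boundedly many such observables. If $X$ is replaced by a Gaussian matrix of the same symmetry class, then $\E F$ changes by
\[O\big(\|F\|_{C^3}(n^{-1/5}+\delta^{3/2})\big).\]
The term $\delta^{3/2}$ is absent if only type (b) occurs.
\end{lem}

\begin{proof}
Let each entry independently have its original law with probability $\lambda\in[0,1]$, and the Gaussian law otherwise. The result is an iid matrix, so \eqref{local} holds uniformly in $\lambda$. The derivative of $\E F$ in $\lambda$ is the sum over $(a,b)$ of the change caused by switching the law of the $(a,b)$ entry. We expand in that entry around zero. The terms of order at most two cancel, so we must bound $n^{-3/2}$ times the sum of the third derivatives.

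Put $\Lambda:=n^{2\eps}\Psi$ and $\alpha_a:=\Lambda+\sum_u(|u(a)|+|u(n+a)|)$, where the sum is over the vectors occurring in the observables. By \eqref{local}, the $2\times2$ submatrix of $\CG$ on the indices $\{a,n+b\}$ has norm $O(\Lambda+1_{a=b})$. The entries of $u^*\CG$ and $\CG v$ at $a$ and at $n+b$ are $O(\alpha_a)$ and $O(\alpha_b)$, respectively. By the resolvent identity, these bounds persist when the $(a,b)$ entry is replaced by any number of modulus at most $n^{-1/2+\eps}$. Larger entries and the failure of \eqref{local} contribute negligibly, since $\|\CG\|\le n$ and all moments are finite.

Suppose $a\ne b$. The first derivative of an observable of type (a) is $O(\Psi^{-1}\alpha_a\alpha_b)$, and for $j=2,3$ its $j$th derivative is $O(\Psi^{-1}(\alpha_a+\alpha_b)^2\Lambda^{j-1})$. For type (b) the $j$th derivative is $O(\Lambda^j)$, which is no larger. We have
\[\sum_a\alpha_a\ll n\Lambda,\qquad\sum_a\alpha_a^2\ll n\Lambda^2,\qquad\sum_a\alpha_a^3\ll1+n\Lambda^3.\]
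By the chain rule, the contribution of $a\ne b$ is at most a constant times $\|F\|_{C^3}$ times
\[n^{-3/2}\Big(\Psi^{-3}(1+n\Lambda^3)^2+\Psi^{-2}n\Lambda^2(1+n\Lambda^3)+\Psi^{-1}n^2\Lambda^4\Big)\ll\delta^{3/2}+n^{-1/4+12\eps}.\]
For $a=b$ all derivatives of the observables are $O(1+\Psi^{-1}\alpha_a^2)$, and
\[n^{-3/2}\sum_a(1+\Psi^{-3}\alpha_a^6)\ll n^{-1/2}+\delta^{3/2}.\]
If only type (b) occurs, the total is $O(n^{1/2}\Lambda^3+n^{-1/2})$.
\end{proof}

From now on let $\eta:=n^{-\eps}\eta_0$, and let $\sigma_i$ be the singular values of $X-z$.

\begin{lem}\label{hs}
For each $\theta$, we have $\sum_i\eta^2/\sigma_i^2\le Cn^{-\eps}$ with probability $1-O(n^{-\eps/2})$.
\end{lem}

\begin{proof}
First let $X$ be Gaussian, and take $q=1$. Given $X$, the Paley--Zygmund inequality shows that $\|Y_n\|^2\ge\|R\|_{\HS}^2/(2n)$ with probability at least $c$. Since $\|Y_n\|^2\le1/K_n$, Lemma~\ref{apriori}(ii) gives $\eta^2\|R\|_{\HS}^2\le n^{-\eps}$ with probability $1-O(n^{-\eps/2})$. On this event
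\[\mathcal S:=\sum_i\log\Big(1+\frac{\eta^2}{\sigma_i^2+\eta^2}\Big)\le n^{-\eps}.\]
The quantity $\mathcal S$ is a difference of two observables of type (b). Lemma~\ref{compare}, applied to a cutoff at scale $n^{-\eps}$, shows that $\mathcal S\le2n^{-\eps}$ with probability $1-O(n^{-\eps/2})$ for general $X$. Each term of $\mathcal S$ is then small, and so is comparable to $\eta^2/\sigma_i^2$.
\end{proof}

On the event of Lemma~\ref{hs}, all the $\sigma_i$ exceed $\eta':=cn^{\eps/2}\eta$. Hence
\[\frac1{\sigma_i}-\frac{\sigma_i}{\sigma_i^2+\eta^2}\ll n^{-\eps}\frac{\eta'}{\sigma_i^2+\eta'^2}.\]
Let $\CG_{21}$ be the lower left block of $\CG(z,\eta)$. The singular value decomposition, the Cauchy--Schwarz inequality, and \eqref{local} for the diagonal blocks of $\CG(z,\eta')$ give
\[\|E^*(R+\CG_{21})E\|\ll n^{-\eps}\frac{n^\xi}{n\eta'}\ll n^{-\eps/4}\Psi\]
with probability $1-O(n^{-\eps/2})$. Up to an error $O(n^{-\eps/4})$, the entries of $\Theta(z)$ are therefore affine functions of observables of type (a), with bounded slopes.

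Apply Lemma~\ref{compare} to indicator functions mollified at scale $\delta^{1/20}$. We find that the law of $(\Theta(z_\theta))_{\theta\in I}$ is within Prokhorov distance $O(\delta^c)$ of its Gaussian counterpart. This is uniform over sets $I$ of bounded size, generic or not. By \eqref{thetasigma} and the Gaussian case of (ii), the same holds for $\Sigma/\Psi$. This proves (i) and the upper tails in (ii).

For the lower tail, let $\gamma=C\delta^c$ bound the Prokhorov distance. On the ball of radius $2\gamma^{-1/(2q)}$, moving $M$ by $\gamma$ changes $p_B(M)$ by $O(\gamma^{1/2})$. Thus $\P(|p_B(\Sigma/\Psi)|<e^{-L})$ is at most
\[\P_{\rm Gauss}\big(\|\Sigma/\Psi\|>\gamma^{-1/(2q)}\big)+\P_{\rm Gauss}\big(|p_B(\Sigma/\Psi)|<e^{-L}+C\gamma^{1/2}\big)+\gamma,\]
which is $O(e^{-cL}+\delta^c)$.\qed

\section{Proof of Theorem~\ref{main}}\label{secthm}
We begin with the regularity of
\[\tilde\Phi_t(b):=\E\log|p_b(M_t)|^2=\Phi_t(b)-2\sum_i\log(1+b_i).\]

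\begin{lem}\label{philem}
The functions $\tilde\Phi_t$ and $\kappa_t=-\partial_t\tilde\Phi_t$ extend continuously to $[0,\infty]^q$. They vanish at $(\infty,\dots,\infty)$ and are unchanged when infinite coordinates are deleted. Moreover, $\partial_t^2\tilde\Phi_t(b)$ is bounded uniformly in $b$ and locally uniformly in $t$.
\end{lem}

\begin{proof}
By \eqref{minors}, $p_b$ extends continuously to $b\in[0,\infty]^q$ as a nonzero polynomial. By the Gaussian case of Proposition~\ref{resolvent}, $\log|p_b(M_t)|$ has exponential tails, uniformly in $b$ and locally uniformly in $t$. So $\tilde\Phi_t$ is continuous.

Setting $b_i=\infty$ in \eqref{minors} deletes the $i$th row and column of $M$. By \eqref{thetasigma} we have $\Theta\Rightarrow M_t$, and a principal submatrix of $\Theta$ is again a matrix of the form $\Theta$. Thus a principal $q'\times q'$ submatrix of $M_t^{(q)}$ has the law of $M_t^{(q')}$, which gives the deletion property.

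Finally, the densities \eqref{density} form an exponential family in $t$, as do the densities of $t^{-1/2}G$. Differentiating them twice and using the Cauchy--Schwarz inequality bounds $\partial_t^2\tilde\Phi_t$. Hence $\kappa_t$ is a uniform limit of difference quotients of $-\tilde\Phi_t$, and it inherits the other properties.
\end{proof}

By Jensen's formula,
\begin{equation}\label{jensen}
L_A(t):=\sum_\lambda\big(\log|\lambda|^2-t\delta\big)_+=\av{\log|\det(z-X-A)|^2}-nt\delta,
\end{equation}
where the sum is over the eigenvalues of $X+A$. The function $L_A$ is convex, and its right derivative is $-\delta N_A(t)$. The following is proved in Appendix~\ref{appzero}.

\begin{lem}\label{zero}
For $A=0$ we have $L_0(t)\to\int_t^\infty\nu(s)\,ds$ in probability.
\end{lem}

We also need a crude bound. By \cite[Theorem 2.1]{TV}, the least singular value of an iid matrix plus a deterministic matrix of polynomial norm is at least $n^{-C}$ with probability $1-O(n^{-10})$. Thus, for each $\theta$, with this probability
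\begin{equation}\label{crude}
\|(z-X)^{-1}\|+\|(z-X-A)^{-1}\|\le n^C.
\end{equation}
Factoring the characteristic polynomials shows that their log moduli are $O(n\log n)$ in $L^2(\P\otimes d\theta)$. The set where \eqref{crude} fails therefore contributes $o_P(1)$ to the angular averages below.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $q=4r$. Choose a real $E$ whose complex range contains the ranges of $A$ and $A^*$, so that $A=EA'E^*$ with $A':=E^*AE$. Sylvester's determinant identity gives
\[f(z):=\frac{\det(z-X-A)}{\det(z-X)}=\det(1-A'E^*RE)=\frac{\det(z-A'-\Sigma)}{\det(z-\Sigma)},\]
the last equality holding whenever $\Sigma$ is defined. Let $b(z)$ be the increasing list of singular values of $B(z):=(z-A')/\Psi$, and set
\[\ell(\theta):=\log|f(z)|^2-2q\log\Psi-2\sum_i\log(1+b_i(z)).\]
Then $\ell=\log|p_{B(z)}(\Sigma/\Psi)|^2-\log|\det(z-\Sigma)|^2$. By Proposition~\ref{resolvent}(ii), the last term is $o_P(1)$, and $\P(|\ell|>L)\ll e^{-cL}+\delta^c$. Under \eqref{crude} we have $|\ell|\ll\log n$, because $f$ and $1/f$ are both $q\times q$ determinants with polynomially bounded entries. Since $\delta^c\log n\to0$, it follows that
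\begin{equation}\label{ui}
\lim_{L\to\infty}\limsup_n\E\av{|\ell|1_{|\ell|>L}}=0.
\end{equation}

Let $\ell_L:=\max(-L,\min(\ell,L))$, and fix a generic pair $\{\theta,\theta'\}$. Every subsequence has a further subsequence along which both polynomials $p_{B(z_\theta)}$ and $p_{B(z_{\theta'})}$ converge. Proposition~\ref{resolvent}(i) thus shows that the covariance of $\ell_L(\theta)$ and $\ell_L(\theta')$ tends to zero. It also shows that $\E\ell_L(\theta)$ differs by $o(1)$ from the mean of the same truncation of $\log|p_{B(z)}(M_t)|^2$. Almost every pair is generic, and the law of $M_t$ is invariant under left and right multiplication by unitaries. Dominated convergence and \eqref{ui} give $\av\ell=\langle\tilde\Phi_t(b(z))\rangle+o_P(1)$. By \eqref{jensen},
\begin{equation}\label{almost}
L_A(t)=L_0(t)+2q\log\Psi+\av{\Phi_t(b(z))}+o_P(1).
\end{equation}

We next replace $z$ by $e^{i\theta}$. The product $\gamma_k(z)$ of the $k$ largest singular values of $B(z)$ is the norm of the exterior power $\wedge^kB(z)$, a vector valued polynomial of degree $k$. Let $m_k$ be the maximum of $\gamma_k$ on the unit circle. Then $|\gamma_k(z)-\gamma_k(e^{i\theta})|\ll\delta m_k$. Moreover, $\log(\gamma_k/m_k)$ is bounded in $L^2(d\theta)$ on both circles. Indeed, it is bounded above, and $\gamma_k$ dominates the modulus of a scalar polynomial of degree at most $k$ with the same maximum, which we may factor. Hence $\log(\gamma_k(z)/\gamma_k(e^{i\theta}))$ tends to zero in measure and in $L^1(d\theta)$. Taking successive ratios gives the same for $\log(b_i(z)/b_i(e^{i\theta}))$. By Lemma~\ref{philem}, we may replace $b(z)$ by $b(e^{i\theta})$ in \eqref{almost}.

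The singular values of $e^{i\theta}-A$ are those of $e^{i\theta}-A'$ together with $n-q$ ones. The matrix $e^{i\theta}-A'$ is isometric on $\ker A'$, which has dimension at least $3r$. Its $r$ smallest singular values are therefore at most $1$ and form the list $s(\theta)$, while the others are at least $1$. Since $\Psi\to0$, Lemmas~\ref{philem} and \ref{zero} give, for each fixed $t$,
\[L_A(t)=c_n+F_n(t)+o_P(1),\qquad F_n(t):=\int_t^\infty\nu+\av{\tilde\Phi_t(s(\theta)/\Psi)},\]
where $c_n$ does not depend on $t$. By convexity, for small fixed $h>0$,
\[\frac{L_A(t)-L_A(t+h)}h\le\delta N_A(t)\le\frac{L_A(t-h)-L_A(t)}h.\]
By Lemma~\ref{philem}, both sides equal $-F_n'(t)+O(h)+o_P(1)$. Letting $h\to0$ proves \eqref{maineq}.

It remains to prove \eqref{rankone}. For a standard complex Gaussian $g$, let
\[F(\omega):=\E\log|b-g\omega^{-1/2}|^2=\E\log\max(b^2,|g|^2/\omega).\]
Then $F'(\omega)=-e^{-b^2\omega}/\omega$. In the mesoscopic regime $\kappa_t(b)=-F'(t)$, as claimed. In the edge regime, integrating out $y$ in \eqref{density} shows that $\Omega_t$ has density
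\[\varrho_t(\omega)=\varphi(\omega-t)\Big(1+(\omega-t)\frac{Q(t)}{\varphi(t)}\Big),\qquad\omega>0.\]
Differentiation gives $-\partial_t\varrho_t=\frac{Q(t)}{\varphi(t)}\partial_\omega(\omega\varphi(\omega-t))$. Integrating by parts,
\[\kappa_t(b)=-\int_0^\infty F\,\partial_t\varrho_t\,d\omega=\frac{Q(t)}{\varphi(t)}\int_0^\infty e^{-b^2\omega}\varphi(\omega-t)\,d\omega.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{RAcor}]
For $A=auv^*$ we have $(e^{i\theta}-A)^{-1}=e^{-i\theta}(1+A/(e^{i\theta}-av^*u))$ whenever the inverse exists. Hence $s_1(\theta)\ll a^{-1}+|v^*u|=o(\Psi)$ uniformly in $\theta$, and we apply \eqref{rankone} with $b=0$. In \eqref{RAdef}, $\|\psi\|$ is bounded above and below, and $\psi^*\phi$ is centered with variance $1/n$. Since $n^{-1/2}=o(\Psi)$, the claim follows by conditioning on $\psi$.
\end{proof}

\appendix
\section{}\label{appsde}
Here we prove Lemma~\ref{entrance}.

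\begin{proof}[Proof of (i)]
On $(0,\infty)^q$, put $w_\tau(\omega):=\Delta(\omega)^2\exp\sum_i(\tau\omega_i-\omega_i^2/2)$ and
\[\CL_\tau:=w_\tau^{-1}\sum_i\partial_i\,\omega_iw_\tau\partial_i=\sum_i\omega_i\partial_i^2+\sum_i\Big(1+\tau\omega_i-\omega_i^2+\sum_{k\ne i}\frac{2\omega_i}{\omega_i-\omega_k}\Big)\partial_i.\]
For frozen $\tau$, equation \eqref{sde} is reversible with respect to the density
\[m_\tau(\zeta):=\exp\Tr\big(\tau\zeta\zeta^*-(\zeta\zeta^*)^2/2\big).\]
Lebesgue measure in $\zeta$ induces a multiple of $\Delta(\omega)^2d\omega$ on the eigenvalues $\omega$ of $\zeta\zeta^*$, and on functions of these eigenvalues the generator is $\CL_\tau$.

Let $\Pi:=\prod_{i,j}(\omega_i+y_j)$. We claim that
\begin{equation}\label{dual}
(\CL_\tau^\omega-\CL_{-\tau}^y)\Pi=q\Big(q\tau-\sum_i\omega_i+\sum_jy_j\Big)\Pi.
\end{equation}
The drift terms $\tau\omega_i-\omega_i^2$ and $-\tau y_j-y_j^2$ contribute $\sum_{i,j}(\tau-\omega_i+y_j)\Pi$, which is the right side. Write $c_{ij}:=(\omega_i+y_j)^{-1}$. After symmetrizing the interaction term in $i$ and $k$, the rest of $\CL_\tau^\omega\Pi/\Pi$ is
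\[\sum_{i,j}c_{ij}+\sum_i\sum_{j\ne l}\omega_ic_{ij}c_{il}+\sum_j\sum_{i\ne k}y_jc_{ij}c_{kj}.\]
This is symmetric under exchanging $\omega$ and $y$, so it cancels, proving \eqref{dual}.

Now set $h_\tau(\omega):=e^{-q\tau^2/2}\int\Pi\,w_{-\tau}(y)\,dy$. This is a symmetric polynomial in $\omega$, and $w_\tau h_\tau$ is proportional to the eigenvalue density of $\Omega_\tau$. Integration by parts gives $\int(\CL_{-\tau}^y\Pi)w_{-\tau}\,dy=0$, so \eqref{dual} yields
\[-q\,\partial_\tau(w_\tau h_\tau)=w_\tau\CL_\tau h_\tau.\]
Thus $m_{\tau(s)}h_{\tau(s)}$ is a smooth, positive, rapidly decreasing solution of the Fokker--Planck equation of \eqref{sde} on $\C^{q\times q}$. Its mass is constant, and we normalize it to $1$. By the superposition principle \cite[Theorem 2.5]{Tre}, a weakly continuous probability solution against which the coefficients are integrable is the family of marginals of a solution of the stochastic equation. Uniqueness for \eqref{sde} completes the proof.
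\end{proof}

\begin{proof}[Proof of (ii)]
Substitute $\omega_i=\tau+\omega_i'$ and $y_j=y_j'/\tau$ in \eqref{density}, with $\tau$ in place of $t$. Dominated convergence shows that $\omega'$ is tight as $\tau\to\infty$, so $\Omega_\tau/\tau\to1$ in probability. The process of (i) therefore satisfies the hypothesis of (ii), and it suffices to couple it with the given process.

By It\^o's formula, as long as $\Omega=\zeta\zeta^*$ is positive definite,
\[d\Omega=(\tau\Omega-\Omega^2+q)\,ds+d\tilde W\,\Omega^{1/2}+\Omega^{1/2}d\tilde W^*\]
for a matrix Brownian motion $\tilde W$. Fix a large $S_0$ and work on $[-S,-S_0]$. The matrix $U:=\Omega/\tau-1$ has drift $-\tau(U+U^2)+q(2+U)/\tau$. While $\|U\|_{\HS}\le1/4$, its quadratic variation has rate $O(1/\tau)$, so the drift of $\|U\|_{\HS}^4$ is at most
\[-3\tau\|U\|_{\HS}^4+C\tau^{-1}\|U\|_{\HS}^2\le C\tau^{-3}.\]
By optional stopping, $\|U\|_{\HS}$ reaches $1/4$ before time $-S_0$ with probability $O(S_0^{-2})+o(1)$ as $S\to\infty$.

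Drive the two solutions $\Omega,\Omega'$ by the same $\tilde W$ until one of them leaves this region. Up to that time both are at least $3\tau/4$, so that
\[\|\Omega^{1/2}-\Omega'^{1/2}\|_{\HS}\ll\tau^{-1/2}\|\Omega-\Omega'\|_{\HS}.\]
Using $\Omega^2-\Omega'^2=\Omega(\Omega-\Omega')+(\Omega-\Omega')\Omega'$, we see that the drift of $\|\Omega-\Omega'\|_{\HS}^2$ is at most $(-\tau+C/\tau)\|\Omega-\Omega'\|_{\HS}^2$. On the event that neither solution exits, the squared distance at time $-S_0$ thus has expectation
\[O\Big(\tau(-S)^2\exp\Big(-\frac12\int_{-S}^{-S_0}\tau\Big)\Big),\]
which tends to zero as $S\to\infty$. On $[-S_0,0]$, solutions of \eqref{sde} depend continuously on their initial values. Letting $S_0\to\infty$ finishes the proof.
\end{proof}

\section{}\label{appzero}
Here we prove Lemma~\ref{zero}. We first reduce to Gaussian $X$. With $\eta$ as in Lemma~\ref{hs}, replacing $L_0(t)+nt\delta$ by the corresponding observable of type (b) costs $\av{\sum_i\log(1+\eta^2/\sigma_i^2)}$. On the event of Lemma~\ref{hs}, the sum is $O(n^{-\eps})$. Under \eqref{crude} and \eqref{local}, it is
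\[O\Big(\log n\sum_i\frac{\eta^2}{\sigma_i^2+\eta^2}\Big)=O(\eta\log n\,\Im\Tr\CG)=O(n^\xi\log n).\]
Taking $\xi<\eps/2$ shows that the cost is $o_P(1)$. By Lemma~\ref{compare}, we may assume that $X$ is Gaussian.

Let $L^{(k)}$ be the sum in \eqref{jensen} taken over the eigenvalues of $X_k$, so that $L^{(n)}=L_0(t)$. We claim that $\E L^{(n)}\to0$ in the mesoscopic regime, and that in the edge regime
\begin{equation}\label{mean}
\E L^{(k)}\longrightarrow\int_{t+S}^\infty\nu\qquad\text{for }k=n-\lfloor S\sqrt n\rfloor,\ S\ge0\text{ fixed}.
\end{equation}

In the complex case, the mean counting measure of the numbers $n|\lambda|^2$ is the sum of the laws of gamma variables $\Gamma_1,\dots,\Gamma_k$ of shapes $1,\dots,k$ \cite{Gin}. With $m:=\lceil\sqrt n\rceil$,
\[\E\big(\log(\Gamma_j/n)-t\delta\big)_+\le m^{-1}e^{-mt\delta}\,\E(\Gamma_j/n)^m\ll m^{-1}e^{-mt\delta-m(n-j)/n}.\]
Summing over $j$ proves the mesoscopic claim. For $j=n-a\sqrt n$ we have $\sqrt n\log(\Gamma_j/n)\Rightarrow g-a$, with $g$ standard normal. Since $\nu(t)=\E(g-t)_+$ in the edge regime, the same exponential moment bound and dominated convergence give \eqref{mean}.

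In the real case, the mean density of the nonreal eigenvalues is that of the complex ensemble of size $k-1$, multiplied by $\sqrt{2\pi}\,ye^{2y^2}\operatorname{erfc}(\sqrt2y)$ with $y=\sqrt n|\Im\lambda|$ \cite{Ede}. This factor is at most $1$ and tends to $1$ as $y\to\infty$, so the nonreal eigenvalues give the same limits. By the formula in \cite{EKS}, the mean density of the real eigenvalues of $\sqrt nX_k$ at $u$ is at most $\P(\Gamma_{k-1}>u^2)$ plus the density at $|u|$ of a chi variable with $k$ degrees of freedom. Both terms have bounded integral against $(u^2/n)^m$, so the real eigenvalues contribute $O(1/m)$. This proves the claim, and with it the lemma in the mesoscopic regime.

For concentration in the edge regime, use the chain \eqref{chain} with $q=1$. The Schur complement formula gives $\det(z-X_l)/\det(z-X_{l-1})=T_lV_l/Z_{l-1}$, and $|V_l|^2=K_l(1+|V_l|^2)$. Hence, with $k$ as in \eqref{mean},
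\[L^{(n)}-L^{(k)}=\sum_{l=k+1}^n\log\frac{T_l^2}{|z|^2}+\av{\log\frac{K_n}{K_k}+\sum_{l=k+1}^n\log(1+|V_l|^2)}.\]
The first sum has variance $O(n^{-1/2})$. The expression in angle brackets is bounded in $L^2$, uniformly in $\theta$, by Lemma~\ref{apriori}. By Lemma~\ref{limit}, its values at a generic pair of angles converge to independent copies of $\log(\Omega(0)/\Omega(-S))+\int_{-S}^0\Omega$. Truncating as in Section~\ref{secthm}, we conclude that $L^{(n)}-L^{(k)}$ minus its mean tends to zero in $L^1$. Since $L^{(k)}\ge0$, \eqref{mean} gives
\[\limsup_n\E\big|L^{(n)}-\E L^{(n)}\big|\le2\int_{t+S}^\infty\nu.\]
Letting $S\to\infty$, and using \eqref{mean} with $S=0$, proves the lemma.\qed

\begin{thebibliography}{99}
\bibitem{AFM} Y. Ahmadian, F. Fumarola and K. D. Miller, Properties of networks with partially structured and partially random connectivity, \emph{Phys. Rev. E} 91 (2015), 012820.
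\bibitem{AEK} J. Alt, L. Erd\H os and T. Kr\"uger, Spectral radius of random matrices with independent entries, \emph{Probab. Math. Phys.} 2 (2021), 221--280.
\bibitem{BV} A. Bloemendal and B. Vir\'ag, Limits of spiked random matrices II, \emph{Ann. Probab.} 44 (2016), 2726--2769.
\bibitem{BC} C. Bordenave and M. Capitaine, Outlier eigenvalues for deformed i.i.d. random matrices, \emph{Comm. Pure Appl. Math.} 69 (2016), 2131--2194.
\bibitem{BBP} P. Bousseyroux, J.-P. Bouchaud and M. Potters, Distribution of the diagonal entries of the resolvent of a complex Ginibre matrix, arXiv:2411.19266.
\bibitem{CW} A. Carbery and J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$, \emph{Math. Res. Lett.} 8 (2001), 233--248.
\bibitem{CES} G. Cipolloni, L. Erd\H os and D. Schr\"oder, Edge universality for non-Hermitian random matrices, \emph{Probab. Theory Related Fields} 179 (2021), 1--28.
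\bibitem{CEX} G. Cipolloni, L. Erd\H os and Y. Xu, Optimal decay of eigenvector overlap for non-Hermitian random matrices, arXiv:2411.16572.
\bibitem{Ede} A. Edelman, The probability that a random real Gaussian matrix has $k$ real eigenvalues, related distributions, and the circular law, \emph{J. Multivariate Anal.} 60 (1997), 203--232.
\bibitem{EKS} A. Edelman, E. Kostlan and M. Shub, How many eigenvalues of a random matrix are real?, \emph{J. Amer. Math. Soc.} 7 (1994), 247--267.
\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{Gin} J. Ginibre, Statistical ensembles of complex, quaternion, and real matrices, \emph{J. Math. Phys.} 6 (1965), 440--449.
\bibitem{LZ} D.-Z. Liu and L. Zhang, Phase transition of eigenvalues in deformed Ginibre ensembles, arXiv:2204.13171.
\bibitem{Raj} A. B. Rajagopalan, Outlier eigenvalue fluctuations of perturbed iid matrices, arXiv:1507.01441.
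\bibitem{RA} K. Rajan and L. F. Abbott, Eigenvalue spectra of random matrices for neural networks, \emph{Phys. Rev. Lett.} 97 (2006), 188104.
\bibitem{RRV} J. Ram\'irez, B. Rider and B. Vir\'ag, Beta ensembles, stochastic Airy spectrum, and a diffusion, \emph{J. Amer. Math. Soc.} 24 (2011), 919--944.
\bibitem{Tao} T. Tao, Outliers in the spectrum of iid matrices with bounded rank perturbations, \emph{Probab. Theory Related Fields} 155 (2013), 231--263.
\bibitem{TV} T. Tao and V. Vu, Random matrices: the circular law, \emph{Commun. Contemp. Math.} 10 (2008), 261--307.
\bibitem{Tre} D. Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, \emph{Electron. J. Probab.} 21 (2016), no. 22.
\end{thebibliography}
\end{document}
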